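\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\ib}{\bar{\imath}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Green functions for singular quadrant walks]{Green functions for singular quadrant walks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoang, Raschel and Tarrago determined the asymptotics, in every direction, of the Green function of a singular random walk killed outside the quarter plane, and deduced its Martin boundary. We give a short proof of both results. The directions of the axes, which are the main difficulty, are handled by an exact identity of ballot type and an additivity argument. No limit theorem for conditioned walks and no Brownian coupling is needed. The compensation series for the harmonic functions come from a telescoping sum.
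\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Green functions for random walks in the quadrant}
Let $S(n)=X(1)+\cdots+X(n)$ be a random walk on $\Z^2$, with $S(0)=0$ and increments distributed as $X=(X_1,X_2)$. For $x,y\in\Z_{>0}^2$, the exit time and the Green function are
\begin{equation*}
 \tau_x=\inf\{n\geq0: x+S(n)\notin\Z_{>0}^2\},\qquad
 G(x,y)=\sum_{n\geq0}\PP(x+S(n)=y,\ \tau_x>n).
\end{equation*}
For singular walks, Hoang, Raschel and Tarrago found the asymptotics of $G(x,y)$ as $y\to\infty$ in an arbitrary direction \cite[Thm~11]{HRT}. They deduced that the Martin boundary consists of the functions given by the compensation approach \cite[Cor.~20]{HRT}. We reprove these statements as Theorem~\ref{thm:main} and Corollary~\ref{cor:MB}.

The hard case is $y_2=o(y_1)$, together with its mirror image. In \cite{HRT} it is divided into three ranges, according to the size of $y_2/\sqrt{y_1}$. Two of them require local limit theorems for walks conditioned to stay in a half-plane. One of these theorems is taken from \cite{DRTW}, and the other is obtained from a strong coupling with Brownian motion, following \cite{DW15}.

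\subsection*{A preview of the proof}
Part~\ref{part:one} introduces the exponential changes of measure, and computes the compensation series in terms of the exit distribution. This computation is needed only for the corollary.

Part~\ref{part:two} is built on the following identity for the Green function $\widehat G$ of the upper half-plane (Lemma~\ref{lem:ballot}):
\begin{equation}\label{eq:ballot}
 \ell(y-x)\,\widehat G(x,y)=\bigl(U^-_{>-x_2}*g*U^+_{<y_2}\bigr)(y-x).
\end{equation}
Here $\ell(z)=z_1+z_2$, the function $g$ is a positive combination of translates of the Green function of the free walk, and the two other factors are ladder renewal measures, truncated in height. Their masses are $x_2$ and a multiple of the function $V(y_2)$ of the theorem. Thus all the factors of the half-plane asymptotics are already present in \eqref{eq:ballot}, and there is no cancellation to control. It remains to show that each convolution acts asymptotically as multiplication by the total mass. For fixed $y_2$ this is Scheff\'e's argument, and approximate additivity in $y_2$ extends it to all $y_2=o(y_1)$ at once. The scale $\sqrt{y_1}$ plays no role.

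The only limit theorems used without proof are the local limit theorem for free lattice walks and the elementary renewal theorem.

\subsection*{The class of walks}
Let $p$ be the law of $X$ and $\Phi(\theta)=\EE e^{\langle\theta,X\rangle}$. We work under the hypotheses of \cite{HRT} (see Remark~\ref{rem:moment} for the last one):
\begin{enumerate}[label=(\roman*)]
 \item\label{A1} if $p(z)>0$, then $z_1,z_2\geq-1$ and $\ell(z)\geq0$;
 \item\label{A2} $\kappa:=p(-1,1)\,p(1,-1)>0$;
 \item\label{A3} $p(z)>0$ for some $z$ with $\ell(z)>0$;
 \item\label{A4} $\Phi$ is finite in a neighborhood of $\mathcal D=\{\theta\in\R^2:\Phi(\theta)\leq1\}$.
\end{enumerate}
The steps generate the lattice $\Lambda=\{z\in\Z^2:\ell(z)\in d\Z\}$, where $d=\gcd\{\ell(z):p(z)>0\}$. The letters $c,C$ denote positive constants that may change from line to line.

\subsection*{Related literature and origin of the ideas}
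The estimate for the free walk is due to Ney and Spitzer \cite{NS}. Singular walks are not irreducible, so we include a proof, which follows their method. The passage from the half-plane to the quadrant is that of Ignatiouk-Robert and Loree \cite{IRL} and of \cite{HRT}. The compensation approach is due to Adan, Wessels and Zijm \cite{AWZ}. Our telescoping sum is a probabilistic form of the iterated kernel method, used for singular walks by Mishna and Rechnitzer \cite{MR}; see also \cite{Pe} in a Brownian setting.

Identity \eqref{eq:ballot} combines two classical facts of fluctuation theory \cite{Fe,Sp}: the decomposition of a path at its minimum, and the differentiated Baxter--Spitzer identity. These tools underlie the conditioned local limit theorems of Vatutin and Wachtel \cite{VW}, Doney \cite{Do}, and Denisov and Wachtel \cite{DW22}. Closest in spirit is the work of Alili and Doney \cite{AD99,AD01}, who use fluctuation identities to study bivariate renewal measures and space-time Martin boundaries. We do not know a reference for the two-sided form \eqref{eq:ballot}. Finally, Nguyen and Wachtel \cite{NW} recently proved local limit theorems in the quadrant for walks with finite variance and drift along an axis. Their results give asymptotics for endpoints within diffusive distance of that axis.

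\part{The exit distribution and the compensation series}\label{part:one}

\section{Exponential changes of measure and summation of the series}

\subsection{The level curve of the Laplace transform}
Write $\theta=(a,b)$. The function $\Phi$ is lower semicontinuous, and strictly convex where it is finite, so $\mathcal D$ is closed and convex. Bounding $\Phi$ from below by the terms given by \ref{A2} and \ref{A3}, we get
\begin{equation}\label{eq:strip}
 |a-b|\leq C\quad\text{and}\quad a+b\leq C\qquad\text{on }\mathcal D.
\end{equation}
Near $\mathcal D$ the function $\Phi$ is smooth, and by \ref{A1} and \ref{A3},
\begin{equation}\label{eq:grad}
 \partial_a\Phi+\partial_b\Phi>0.
\end{equation}
Hence the boundary of $\mathcal D$ is the curve $\mathcal G=\{\Phi=1\}$.

Let $\Sigma=\{u\in\R_{\geq0}^2:|u|=1\}$, with endpoints $e_1=(1,0)$ and $e_2=(0,1)$. For $u\in\Sigma$, the form $\langle u,\cdot\rangle$ has a unique maximizer $\phi(u)$ on $\mathcal D$. It is the point of $\mathcal G$ at which $\nabla\Phi$ is a positive multiple of $u$. Since $0\in\mathcal D$, these maximizers lie in the compact set $\mathcal D\cap\{\max(a,b)\geq0\}$, and uniqueness implies that $\phi$ is continuous. Thus $\phi$ is a homeomorphism from $\Sigma$ onto the closure of the arc
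\begin{equation*}
 \mathcal G_0=\{\theta\in\mathcal G:\partial_a\Phi(\theta)>0,\ \partial_b\Phi(\theta)>0\}.
\end{equation*}

\begin{rem}\label{rem:moment}
In \cite{HRT}, $\Phi$ is assumed finite near each point of $\mathcal G$, and the theorem presupposes that for each $u\in\Sigma$ some point $\phi(u)\in\mathcal G$ has gradient in direction $u$. Together these imply \ref{A4}. Indeed, by \eqref{eq:strip} each $\theta\in\mathcal D$ lies below a point of $\mathcal D$ which is maximal for the coordinatewise order. By convexity that point maximizes some $\langle u,\cdot\rangle$ with $u\in\Sigma$, so it equals $\phi(u)$. As the jumps are bounded below, finiteness of $\Phi$ near $\phi(u)$ gives finiteness near $\theta$.
\end{rem}

Let $\PP^\theta$ be the law of the walk with step distribution $e^{\langle\theta,z\rangle}p(z)/\Phi(\theta)$, and put $\PP_u=\PP^{\phi(u)}$. For $\theta\in\mathcal G$, the drift under $\PP^\theta$ is $\nabla\Phi(\theta)$. By \ref{A1}, the event $\{\tau_x<\infty\}$ is the disjoint union of the two events
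\begin{equation*}
 \mathcal E_i=\{\tau_x<\infty,\ x_i+S_i(\tau_x)=0\},\qquad i\in\{1,2\}.
\end{equation*}

\begin{lem}\label{lem:exit}
Let $\theta\in\mathcal G$ and $i$ satisfy $\EE^\theta X_i>0$. There exist $\lambda,\epsilon>0$ such that for all $x\in\Z_{>0}^2$,
\begin{equation*}
 \EE^\theta\bigl(e^{\epsilon|S(\tau_x)|};\,\mathcal E_i\bigr)\leq e^{-\lambda x_i}.
\end{equation*}
\end{lem}

\begin{proof}
Choose $\lambda>0$ with $\EE^\theta e^{-\lambda X_i}<1$, and then $\epsilon>0$ with $\EE^\theta e^{-\lambda X_i+\epsilon|X|}\leq1$. Stop the positive supermartingale $e^{-\lambda S_i(n)+\epsilon|S(n)|}$ at $\tau_x$.
\end{proof}

\subsection{Telescoping the product forms}
Let $\theta=(a_0,b_0)\in\mathcal G_0$. By \eqref{eq:strip}, the horizontal and vertical sections of $\mathcal D$ are compact intervals. Moving left from $\theta$, we meet $\mathcal G$ again at a point $(a_1,b_0)$. There $\partial_a\Phi<0$ by strict convexity, so $\partial_b\Phi>0$ by \eqref{eq:grad}. We can therefore move down to a point $(a_1,b_1)\in\mathcal G$, then left to $(a_2,b_1)$, and so on. Starting from $\theta$ with a move down gives in the same way $(a_0,b_{-1})$, $(a_{-1},b_{-1})$, and so on.

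We have $a_n\to-\infty$ as $|n|\to\infty$. Otherwise, by \eqref{eq:strip}, one of the two staircases would converge to a point of $\mathcal G$ at which both partial derivatives are non-positive, contradicting \eqref{eq:grad}. The compensation series of \cite{HRT} is
\begin{equation}\label{eq:series}
 h_\theta(x)=\sum_{n\in\Z}\bigl(e^{a_nx_1+b_nx_2}-e^{a_{n+1}x_1+b_nx_2}\bigr).
\end{equation}
At the ends of the arc it has to be renormalized, as in \cite[Prop.~6]{HRT}. We set
\begin{equation}\label{eq:ends}
 h_{\phi(e_1)}=\lim_{\theta\to\phi(e_1)}\frac{h_\theta}{b_0-b_{-1}},\qquad
 h_{\phi(e_2)}=\lim_{\theta\to\phi(e_2)}\frac{h_\theta}{a_0-a_1}.
\end{equation}

\begin{prop}\label{prop:series}
Let $x\in\Z_{>0}^2$. The series \eqref{eq:series} converges, its sum is continuous in $\theta\in\mathcal G_0$, and the limits \eqref{eq:ends} exist. With $\ib=3-i$,
\begin{align}
 h_\theta(x)&=e^{\langle\theta,x\rangle}\,\PP^\theta(\tau_x=\infty),&&\theta\in\mathcal G_0,\label{eq:h_in}\\
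 h_{\phi(e_i)}(x)&=e^{\langle\phi(e_i),x\rangle}\bigl(x_{\ib}-\EE_{e_i}(x_{\ib}+S_{\ib}(\tau_x))\bigr),&&i\in\{1,2\}.\label{eq:h_end}
\end{align}
\end{prop}

\begin{proof}
Put $H_1(a)=\EE(e^{a(x_1+S_1(\tau_x))};\mathcal E_2)$ and $H_2(b)=\EE(e^{b(x_2+S_2(\tau_x))};\mathcal E_1)$. For $(a,b)\in\mathcal G$, the change of measure gives
\begin{equation}\label{eq:kernel}
 e^{ax_1+bx_2}-H_1(a)-H_2(b)=e^{ax_1+bx_2}\,\PP^{(a,b)}(\tau_x=\infty).
\end{equation}
The right side vanishes on $\mathcal G\setminus\mathcal G_0$, where one coordinate of the drift is non-positive. In particular it vanishes at all corners of the staircases except $\theta$. So the $n$-th term of \eqref{eq:series} equals
\begin{equation*}
 H_1(a_n)-H_1(a_{n+1})+\mathbf 1_{n=0}\,e^{\langle\theta,x\rangle}\PP^\theta(\tau_x=\infty).
\end{equation*}
Since $H_1(a)\to0$ as $a\to-\infty$, summation gives \eqref{eq:h_in}. By Lemma~\ref{lem:exit}, $H_1$ and $H_2$ are finite, hence smooth, near $a_0$ and $b_0$ respectively. This gives the continuity.

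Now let $\theta\to\phi(e_1)=:(a^*,b^*)$. Then $b_{-1}\to b^*$, because $\phi(e_1)$ is the only point of $\mathcal D$ with $a=a^*$. Subtracting \eqref{eq:kernel} at $(a_0,b_{-1})$ from \eqref{eq:kernel} at $\theta$, we get
\begin{equation*}
 h_\theta(x)=e^{a_0x_1}\bigl(e^{b_0x_2}-e^{b_{-1}x_2}\bigr)-\bigl(H_2(b_0)-H_2(b_{-1})\bigr).
\end{equation*}
By Lemma~\ref{lem:exit}, $H_2$ is smooth near $b^*$. So the first limit in \eqref{eq:ends} is $x_2e^{\langle\phi(e_1),x\rangle}-H_2'(b^*)$, which is \eqref{eq:h_end} after a change of measure. The case $i=2$ is symmetric.
\end{proof}

\part{Green functions and Martin boundary through a ballot identity}\label{part:two}

\section{The main result and the free walk}

\subsection{Statement of the theorem}
For $u\in\Sigma$, let $u^\perp$ be a unit vector orthogonal to $u$, and put
\begin{equation*}
 \mu^u=\EE_uX,\qquad \sigma_u^2=\EE_u\langle X,u^\perp\rangle^2,\qquad
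 A(u)=\frac{d}{\sqrt{2\pi|\mu^u|\sigma_u^2}}.
\end{equation*}
The function $A$ is continuous and positive on $\Sigma$. For $i\in\{1,2\}$, let $V_i$ be the positive harmonic function of the walk $-S_{\ib}$ killed outside $\Z_{>0}$, under $\PP_{e_i}$. More precisely, $V_i=0$ on $\Z_{\leq0}$ and
\begin{equation}\label{eq:V}
 V_i(k)=\EE_{e_i}V_i(k-X_{\ib})>0\quad(k\geq1),\qquad
 V_i(k)\sim\frac{2|\mu^{e_i}|}{\sigma_{e_i}^2}\,k\quad(k\to\infty).
\end{equation}
This function is unique, since the equation at $k$ determines $V_i(k+1)$ from the previous values. It is constructed in Section~\ref{subsec:ladder}.

\begin{thm}\label{thm:main}
Let $x\in\Z_{>0}^2$, and let $y$ run through a sequence in $\Z_{>0}^2\cap(x+\Lambda)$ such that $|y|\to\infty$ and $u:=y/|y|\to v\in\Sigma$.
\begin{itemize}
\item If $v\notin\{e_1,e_2\}$, then
\begin{equation*}
 \sqrt{|y|}\;e^{\langle\phi(u),y-x\rangle}\,G(x,y)\longrightarrow A(v)\,\PP_v(\tau_x=\infty).
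\end{equation*}
\item If $v=e_i$, then
\begin{equation*}
 \frac{|y|^{3/2}\,e^{\langle\phi(u),y-x\rangle}}{V_i(y_{\ib})}\,G(x,y)\longrightarrow
 A(e_i)\bigl(x_{\ib}-\EE_{e_i}(x_{\ib}+S_{\ib}(\tau_x))\bigr).
\end{equation*}
\end{itemize}
\end{thm}

\begin{rem}
This is \cite[Thm~11]{HRT}, with $A$ made explicit and three points made precise. First, the condition $y\in x+\Lambda$ is empty if $d=1$, and it is necessary otherwise, since $G(x,y)=0$ outside this coset. Second, the argument of $V_i$ is the distance $y_{\ib}$ to the axis, as in \cite[Prop.~14]{HRT}; it is printed as $y_i$ in \cite[Thm~11]{HRT}. Third, the normalization \eqref{eq:V} is the one for which the same continuous function $A$ appears in both limits.
\end{rem}

The proof is completed in Section~\ref{sec:quadrant}, after the study of the half-plane in Section~\ref{sec:half}.

\subsection{The Ney--Spitzer estimate and its consequences}
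Until the end of the proof, $y$ runs through a sequence in $\Z_{>0}^2$, contained in one coset of $\Lambda$, with $|y|\to\infty$ and $u=y/|y|\to v$. The letter $x$ denotes an arbitrary fixed point of this coset, not necessarily in the quadrant, and $w=y-x$. The Green function of the free walk is
\begin{equation*}
 \Gamma_u(z)=\sum_{n\geq0}\PP_u(S(n)=z),
\end{equation*}
and we abbreviate $\Gamma=\Gamma_v$. The next lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:NS}
We have $\sqrt{|y|}\,\Gamma_u(w)\to A(v)$. Moreover, $\Gamma_{u}(z)\leq C(1+|z|)^{-1/2}$ uniformly in $u\in\Sigma$ and $z\in\Z^2$.
\end{lem}

Let $G_v(x,y)=e^{\langle\phi(v),w\rangle}G(x,y)$ be the Green function of the quadrant under $\PP_v$. Since $\Gamma(z)=e^{\langle\phi(v)-\phi(u),z\rangle}\Gamma_u(z)$, the lemma gives, for $x\in\Z_{>0}^2$,
\begin{equation}\label{eq:reduction}
 \sqrt{|y|}\,e^{\langle\phi(u),w\rangle}G(x,y)=\bigl(A(v)+o(1)\bigr)\frac{G_v(x,y)}{\Gamma(w)}.
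\end{equation}
It also controls the ratio
\begin{equation*}
 r_y(z):=\frac{\Gamma(w-z)}{\Gamma(w)}=e^{\langle\phi(u)-\phi(v),z\rangle}\frac{\Gamma_u(w-z)}{\Gamma_u(w)},\qquad z\in\Lambda.
\end{equation*}
Indeed, $\phi(u)\to\phi(v)$ and $1+|w|\leq(1+|z|)(1+|w-z|)$. So for every $\epsilon>0$,
\begin{equation}\label{eq:ratio}
 r_y\to1\ \text{pointwise},\qquad \sup_{z\in\Lambda}e^{-\epsilon|z|}r_y(z)\leq C_\epsilon\ \text{ for $|y|$ large}.
\end{equation}
From here on we work under the single measure $\PP_v$, and \eqref{eq:ratio} is the only asymptotic information that we use about $\Gamma$.

Write $|\rho|$ for the mass of a finite positive measure $\rho$ on $\Lambda$. We call $\rho$ \emph{tame} if
\begin{equation*}
 \sum_z\rho(z)\,|r_y(z)-1|\longrightarrow0.
\end{equation*}
In that case $\rho*\Gamma(w)/\Gamma(w)\to|\rho|$. Finite sums and multiples of tame measures are tame, and so is any measure smaller than a tame one.

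\begin{lem}\label{lem:tame}
The following assertions hold.
\begin{enumerate}[label={\rm(\alph*)}]
 \item\label{Ta} A measure with an exponential moment is tame.
 \item\label{Tb} Let $\pi$ be the law of $S(T)$ under $\PP_v$, for an almost surely finite stopping time $T$. Then $\pi*\Gamma\leq\Gamma$, and $\pi*\rho$ is tame whenever $\rho$ is tame.
 \item\label{Tc} If $\rho$ is tame, $f_y\to1$ pointwise on $\Lambda$ and $0\leq f_y\leq Cr_y$, then $\sum_z\rho(z)f_y(z)\to|\rho|$.
\end{enumerate}
\end{lem}

\begin{proof}
Item \ref{Ta} follows from \eqref{eq:ratio} by dominated convergence.

In \ref{Tb}, $\pi*\Gamma(z)$ is the mean number of visits to $z$ from time $T$ on, so it is at most $\Gamma(z)$. Hence $\nu=\pi*\rho$ satisfies $\sum\nu r_y\leq\sum\rho r_y\to|\nu|$. Now write $|r_y-1|=(r_y-1)+2(1-r_y)^+$ and apply bounded convergence to the last term.

In \ref{Tc} we may take $C\geq1$. Bounded convergence applies to $\min(f_y,C)$, and the remainder $(f_y-C)^+$ is at most $C|r_y-1|$.
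\end{proof}

\section{The Green function of the half-plane}\label{sec:half}

In this section $v=e_1$. Let $q$ be the step distribution under $\PP_{e_1}$, and drop the indices from $\mu^{e_1}$, $\sigma_{e_1}$ and $V_1$. Let $\widehat G$ be the Green function, under $\PP_{e_1}$, of the walk killed outside $\HH=\Z\times\Z_{>0}$. For a function $f$ on $\Z^2$, write $f'(z)=\ell(z)f(z)$. Then $q'$ is a positive measure of mass $\ell(\mu)=|\mu|$, with an exponential moment. We put $g=q'*\Gamma$ and prove the following result.

\begin{prop}\label{prop:half}
If $x\in\HH$, then
\begin{equation}\label{eq:half}
 \ell(w)\,\widehat G(x,y)\sim x_2\,V(y_2)\,\Gamma(w).
\end{equation}
Moreover, for arbitrary $x,y\in\HH$,
\begin{equation}\label{eq:half_bound}
 \ell(y-x)\,\widehat G(x,y)\leq\kappa^{-1}x_2\,y_2\,g(y-x).
\end{equation}
\end{prop}

\subsection{Ladder measures}\label{subsec:ladder}
We call $z_2$ the \emph{height} of $z$. We write $f_j$, $f_{<k}$, etc., for the restriction of $f$ to the points of height $j$, of height less than $k$, etc.

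Convolutions are taken in the commutative algebra of functions which vanish on $\{\ell<0\}$ and are summable on each line $\{\ell=n\}$. Its unit is the Dirac mass $\delta$ at $0$. It contains $\Gamma=(\delta-q)^{-1}$, because the mean time spent on each such line is at most $1/\PP_{e_1}(\ell(X)>0)$.

The height $S_2$ is a centered non-degenerate walk, so it oscillates. Let $Q^+$, $Q^-$ and $\pi^k$ (for $k\geq1$) be the laws of $S$ at the first time $n\geq1$ at which $S_2(n)\geq0$, $S_2(n)<0$ and $S_2(n)\geq k$, respectively. The ladder renewal measures are
\begin{equation*}
 U^\pm=\sum_{n\geq0}(Q^\pm)^{*n}=(\delta-Q^\pm)^{-1}.
\end{equation*}
Thus $U^+(z)$ is the total $q$-weight of the paths from $0$ to $z$ whose last height is at least all the earlier ones. Likewise, $U^-(z)$ counts the paths whose last height is less than all the earlier ones. Both include the empty path. Reversing the order of the steps, we see that $U^+$ also counts the paths which stay at heights $\geq0$, and $U^-$ those which stay at heights $<0$ after time $0$.

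Cutting a path at the first time its height is minimal gives
\begin{equation}\label{eq:WH}
 \Gamma=U^-*U^+,\qquad \widehat G(x,y)=\sum_{\xi\in\HH}U^-(\xi-x)\,U^+(y-\xi).
\end{equation}
Removing the last step of a path counted by $\pi^k$, and cutting what remains at the last time its height is maximal, gives
\begin{equation}\label{eq:passage}
 \pi^k=\bigl(U^+_{<k}*U^-*q\bigr)_{\geq k}.
\end{equation}
Since $X_2\geq-1$, for each $l\geq0$ the measure $U^-_{-l}=(Q^-)^{*l}$ is the law of $S$ at the hitting time of height $-l$. In particular it has mass $1$, and Lemma~\ref{lem:tame}\ref{Tb} applies to it.

Let $W(k)=|U^+_{<k}|$ be the renewal function of the ascending ladder heights. We claim that
\begin{equation}\label{eq:VW}
 V=|\mu|\,W.
\end{equation}
From $Q^+=(U^-*q)_{\geq0}$ we get $|Q^+_j|=\PP_{e_1}(X_2\geq j)$ for $j\geq0$. So the mean ladder height is $\frac12\EE_{e_1}X_2(X_2+1)=\sigma^2/2$. By the elementary renewal theorem \cite[Ch.~XI]{Fe}, $W(k)/k$ tends to the inverse $2/\sigma^2$ of this mean. Next, \eqref{eq:WH} gives $(\delta-q)*U^+=\delta-Q^-$. Summing over the heights less than $k$, where $k\geq1$, we get $W(k)-\EE_{e_1}W(k-X_2)=0$. Finally $W(k)\geq1$ for $k\geq1$, so $|\mu|W$ satisfies \eqref{eq:V}.

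\subsection{The ballot identity}

\begin{lem}\label{lem:ballot}
Identity \eqref{eq:ballot} holds for all $x,y\in\HH$. In other words,
\begin{equation*}
 \ell(y-x)\,\widehat G(x,y)=\sum_{\xi,\zeta\in\HH}U^-(\xi-x)\,g(\zeta-\xi)\,U^+(y-\zeta).
\end{equation*}
\end{lem}

\begin{proof}
As $\ell$ is linear, $f\mapsto f'$ is a derivation of our algebra. Hence $\Gamma'=\Gamma*q'*\Gamma$ and $(U^\pm)'=U^\pm*(Q^\pm)'*U^\pm$. Differentiating $\Gamma=U^-*U^+$ and dividing by $\Gamma$, we obtain
\begin{equation*}
 g=(Q^-)'*U^-+(Q^+)'*U^+.
\end{equation*}
The first term is supported at negative heights and the second at non-negative heights. Therefore
\begin{equation*}
 (U^-)'=U^-*g_{<0},\qquad (U^+)'=g_{\geq0}*U^+.
\end{equation*}
On the other hand, by \eqref{eq:WH},
\begin{equation*}
 \ell(y-x)\,\widehat G(x,y)=\sum_{\zeta\in\HH}(U^-)'(\zeta-x)\,U^+(y-\zeta)+\sum_{\xi\in\HH}U^-(\xi-x)\,(U^+)'(y-\xi).
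\end{equation*}
After substitution, both sums have the general term $U^-(\xi-x)g(\zeta-\xi)U^+(y-\zeta)$. The first runs over $0<\zeta_2<\xi_2$ and the second over $0<\xi_2\leq\zeta_2$. These two ranges partition $\HH\times\HH$.
\end{proof}

\subsection{Asymptotics at any distance from the axis}
Put $F_k=U^+_{<k}*\Gamma$, so that $F_k=0$ for $k\leq0$.

\begin{lem}\label{lem:F}
We have $0\leq F_{j+1}-F_j\leq\kappa^{-1}\Gamma$ for every $j$, and
\begin{equation*}
 F_{y_2}(w)\sim W(y_2)\,\Gamma(w).
\end{equation*}
\end{lem}

\begin{proof}
Take a path which ends at its maximal height $j\geq0$, and append the steps $(-1,1)$ and $(1,-1)$. The endpoint is unchanged, the weight is multiplied by $q(-1,1)q(1,-1)=\kappa$, and the new path ends one step after its first passage above height $j$. Hence
\begin{equation*}
 \kappa\,U^+_j\leq\pi^{j+1}*q.
\end{equation*}
The right side is the law of $S$ at a stopping time. By Lemma~\ref{lem:tame}\ref{Tb}, we get $U_j^+*\Gamma\leq\kappa^{-1}\Gamma$, which is the first assertion. We also get that $U^+_j$ is tame, so that
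\begin{equation}\label{eq:fixed}
 F_m(w)/\Gamma(w)\longrightarrow W(m)\qquad\text{for each fixed }m\geq1.
\end{equation}

We next show that, for $|y|$ large and with $C$ independent of $k,m\geq1$,
\begin{equation}\label{eq:additive}
 |F_{k+m}(w)-F_k(w)-F_m(w)|\leq C\,\Gamma(w)\qquad\text{if }k+m\leq w_2.
\end{equation}
The Markov property at the first passage to heights $\geq k$ gives $U^+_{\geq k}=\pi^k*U^+$. Splitting according to the overshoot $i$, we get $F_{k+m}=F_k+\sum_{i\geq0}\pi^k_{k+i}*F_{m-i}$. By the first assertion,
\begin{equation}\label{eq:overshoot}
 0\leq F_k+\pi^k*F_m-F_{k+m}\leq\kappa^{-1}\sum_{i\geq0}i\,\pi^k_{k+i}*\Gamma.
\end{equation}
A point of height at least $k$ cannot be visited before that first passage, so $\pi^k*\Gamma=\Gamma$ at such points. Consequently $\pi^k*F_m(w)=F_m(w)$ when $k+m\leq w_2$.

To bound the right side of \eqref{eq:overshoot}, use \eqref{eq:passage} to write $\pi^k$ as the sum of the measures $q(s)\,\delta_s*U_j^+*U^-_{-l}$, over the steps $s$ and the pairs $(j,l)$ with $0\leq j<k$, $l\geq0$ and $(k-j)+l\leq s_2$. For a given $s$ there are at most $|s|^2$ such pairs, and the overshoot $i=j-l+s_2-k$ is at most $|s|$. Moreover $U^+_j*U^-_{-l}*\Gamma\leq U_j^+*\Gamma\leq\kappa^{-1}\Gamma$. So the right side of \eqref{eq:overshoot}, evaluated at $w$, is at most
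\begin{equation*}
 \kappa^{-2}\sum_s|s|^3q(s)\,\Gamma(w-s)\leq C\,\Gamma(w),
\end{equation*}
by \eqref{eq:ratio}. This proves \eqref{eq:additive}.

By passing to subsequences, it suffices to prove the equivalence when $y_2$ is constant, which is \eqref{eq:fixed}, and when $y_2\to\infty$. In the latter case, fix $m$ and let $n=\lfloor w_2/m\rfloor$. Then $y_2-nm$ stays bounded, so $F_{y_2}(w)-F_{nm}(w)=O(\Gamma(w))$. By \eqref{eq:additive}, $|F_{nm}(w)-nF_m(w)|\leq Cn\,\Gamma(w)$. Together with \eqref{eq:fixed}, this yields
\begin{equation*}
 \limsup\left|\frac{F_{y_2}(w)}{y_2\,\Gamma(w)}-\frac{W(m)}m\right|\leq\frac Cm.
\end{equation*}
Letting $m\to\infty$, we see that $F_{y_2}(w)/(y_2\Gamma(w))$ tends to $2/\sigma^2$, as does $W(y_2)/y_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:half}]
By Lemma~\ref{lem:ballot},
\begin{equation*}
 \ell(y-x)\,\widehat G(x,y)=\rho*F_{y_2}(y-x),\qquad\text{where }\rho=\sum_{l=0}^{x_2-1}U^-_{-l}*q'.
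\end{equation*}
The bounds $F_{y_2}\leq\kappa^{-1}y_2\Gamma$ and $U^-_{-l}*\Gamma\leq\Gamma$ give \eqref{eq:half_bound}.

The measure $\rho$ has mass $x_2|\mu|$, and it is tame by Lemma~\ref{lem:tame}\ref{Ta} and \ref{Tb}. Put
\begin{equation*}
 f_y(z)=\frac{F_{y_2}(w-z)}{W(y_2)\,\Gamma(w)},\qquad z\in\Lambda.
\end{equation*}
Lemma~\ref{lem:F}, applied with $x+z$ in place of $x$, and \eqref{eq:ratio} show that $f_y(z)\to1$. Also $f_y\leq Cr_y$, since $y_2/W(y_2)$ is bounded. By Lemma~\ref{lem:tame}\ref{Tc}, $\sum\rho f_y\to x_2|\mu|$. In view of \eqref{eq:VW}, this is \eqref{eq:half}.
\end{proof}

\section{Return to the quadrant and the Martin boundary}\label{sec:quadrant}

Fix a reference point $x_0\in\Z_{>0}^2$. The killed walk started from $x_0$ lives on $E=\Z_{>0}^2\cap(x_0+\Lambda)$, which is the whole quadrant when $d=1$. Its Martin boundary is the set of pointwise limits on $E$ of the kernels $G(\cdot,y)/G(x_0,y)$ as $|y|\to\infty$ in $E$, with the topology of pointwise convergence. We allow the choice $x_0=(1,1)$ of \cite{HRT} provided that $p$ has a non-zero step in $\Z_{\geq0}^2$. Otherwise every move from $(1,1)$ kills the walk, and the kernel is undefined. Any other $x_0$ is always allowed.

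\begin{cor}\label{cor:MB}
The map $\theta\mapsto h_\theta/h_\theta(x_0)$ is a homeomorphism from $\overline{\mathcal G_0}$ onto the Martin boundary. Here $h_\theta$ is defined by the compensation formulas \eqref{eq:series}--\eqref{eq:ends}, and has the probabilistic expressions \eqref{eq:h_in}--\eqref{eq:h_end}.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eta^i(z)=\PP_v(\mathcal E_i,\,S(\tau_x)=z)$. If $v\notin\{e_1,e_2\}$, both $\eta^1$ and $\eta^2$ have an exponential moment by Lemma~\ref{lem:exit}, so they are tame. By the Markov property at $\tau_x$,
\begin{equation*}
 \frac{G_v(x,y)}{\Gamma(w)}=1-\frac{(\eta^1+\eta^2)*\Gamma(w)}{\Gamma(w)}\longrightarrow1-|\eta^1|-|\eta^2|=\PP_v(\tau_x=\infty).
\end{equation*}
With \eqref{eq:reduction}, this proves the first statement.

For the second one, we may assume by symmetry that $v=e_1$. A path in $\HH$ can leave the quadrant only through the vertical axis, so
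\begin{equation*}
 G_{e_1}(x,y)=\widehat G(x,y)-\sum_z\eta^1(z)\,\widehat G(x+z,y).
\end{equation*}
By \eqref{eq:half} and \eqref{eq:ratio}, for each $z\in\Lambda$ with $x+z\in\HH$,
\begin{equation*}
 R_y(z):=\frac{\ell(w)\,\widehat G(x+z,y)}{V(y_2)\,\Gamma(w)}\longrightarrow x_2+z_2.
\end{equation*}
To dominate $R_y$, write $\ell(w)=\ell(w-z)+\ell(z)$. Use \eqref{eq:half_bound} for the first term and $\widehat G(x+z,y)\leq\Gamma(w-z)$ for the second. By \eqref{eq:ratio}, for every small $\epsilon>0$ and for $|y|$ large,
\begin{equation*}
 R_y(z)\leq C(x_2+z_2)\sum_sq'(s)\,r_y(z+s)+C\,|\ell(z)|\,r_y(z)\leq C_\epsilon(1+|z|)\,e^{\epsilon|z|}.
\end{equation*}
Since $\eta^1$ has an exponential moment by Lemma~\ref{lem:exit}, dominated convergence gives
\begin{equation*}
 \frac{\ell(w)\,G_{e_1}(x,y)}{V(y_2)\,\Gamma(w)}\longrightarrow x_2-\sum_z\eta^1(z)(x_2+z_2)=x_2-\EE_{e_1}(x_2+S_2(\tau_x)).
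\end{equation*}
The last equality holds because $\tau_x$ is finite $\PP_{e_1}$-almost surely and $x_2+S_2(\tau_x)=0$ on $\mathcal E_2$. As $\ell(w)\sim|y|$, we conclude by \eqref{eq:reduction}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:MB}]
By Proposition~\ref{prop:series} and the Markov property, each $h_\theta$ is non-negative and harmonic for the killed walk. By Lemma~\ref{lem:exit}, as $\min(x_1,x_2)\to\infty$,
\begin{equation}\label{eq:growth}
 h_\theta(x)\sim e^{\langle\theta,x\rangle}\quad(\theta\in\mathcal G_0),\qquad
 h_{\phi(e_i)}(x)\sim x_{\ib}\,e^{\langle\phi(e_i),x\rangle}.
\end{equation}
The steps $\pm(1,-1)$ connect all the points of the quadrant on a given line $\{\ell=n\}$. If $n\geq3$, a step given by \ref{A3} can be taken from one of these points without leaving the quadrant. For $x_0=(1,1)$ such a step exists by assumption. Hence the killed walk can go from $x_0$ to points with both coordinates arbitrarily large. By \eqref{eq:growth} and harmonicity, $h_\theta(x_0)>0$.

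Theorem~\ref{thm:main} and Proposition~\ref{prop:series} now show that, as $|y|\to\infty$ in $E$ with $y/|y|\to v$,
\begin{equation*}
 \frac{G(x,y)}{G(x_0,y)}\longrightarrow\frac{h_{\phi(v)}(x)}{h_{\phi(v)}(x_0)},\qquad x\in E.
\end{equation*}
The set $\Sigma$ is compact, and each of its points is such a limiting direction. So the image of our map is exactly the Martin boundary. The map is continuous by Proposition~\ref{prop:series} and \eqref{eq:ends}. It is injective because the exponential growth rates in \eqref{eq:growth} determine $\theta$. As $\overline{\mathcal G_0}$ is compact, it is a homeomorphism.
\end{proof}

\begin{rem}
It follows that every non-negative harmonic function on $E$ is a mixture of the $h_\theta$. Indeed, let $\gamma$ be a finitely supported measure such that $\gamma G(y):=\sum_x\gamma(x)G(x,y)>0$ for all $y\in E$. The Martin representation theorem \cite{Dy} states that each non-negative harmonic function is an integral, against a finite positive measure, of limits of $G(\cdot,y)/\gamma G(y)$ as $|y|\to\infty$. By the proof above, only finitely many points of $E$ cannot be reached from $x_0$. We may take for $\gamma$ the counting measure on these points and $x_0$, and the limits are then multiples of the $h_\theta$.
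\end{rem}

\appendix

\section{Proof of Lemma~\ref{lem:NS}}\label{app}

Replacing $p$ by $(\delta+p)/2$ leaves $\phi$ and $\Lambda$ unchanged, and doubles both $\Gamma_u$ and $A$. So we may assume that $p(0)>0$. Let $\Theta$ be a compact neighborhood of $\overline{\mathcal G_0}$ in the interior of $\{\Phi<\infty\}$. Let $\varphi_\theta$ be the centered Gaussian density with the covariance of $X$ under $\PP^\theta$. The local limit theorem \cite[\S7]{Sp} states that, as $n\to\infty$,
\begin{equation}\label{eq:LLT}
 \sup_{z\in\Lambda}\left|\,n\,\PP^\theta(S(n)=z)-d\,\varphi_\theta\!\left(\frac{z-n\EE^\theta X}{\sqrt n}\right)\right|\longrightarrow0.
\end{equation}
Its proof by Fourier inversion is uniform in $\theta\in\Theta$. Indeed, the third moments are bounded on $\Theta$. Moreover, the probabilities of $0$ and of finitely many steps generating $\Lambda$ are bounded below, which gives a uniform bound $|\EE^\theta e^{\mathrm i\langle\omega,X\rangle}|\leq e^{-c|\omega|^2}$ on a centered fundamental cell of the dual lattice. In particular, $\PP^\theta(S(n)=z)\leq C/n$ for $\theta\in\Theta$ and $n\geq1$.

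Let $u\in\Sigma$ and $\mu=\mu^u$. For small $\lambda\in\R^2$, a Taylor expansion of $\log\Phi$ at $\phi(u)$ gives
\begin{align*}
 \PP_u(S(n)=z)&=e^{-\langle\lambda,z\rangle}\,\Phi(\phi(u)+\lambda)^n\,\PP^{\phi(u)+\lambda}(S(n)=z)\\
 &\leq\frac Cn\exp\bigl(-\langle\lambda,z-n\mu\rangle+Cn|\lambda|^2\bigr).
\end{align*}
Take $\lambda$ of length $c/\sqrt n$ in the direction of $z-n\mu$, and put $t=|z|/|\mu|$. Since $|z-n\mu|\geq|\mu|\,|n-t|$, and $|\mu|$ is bounded above and below on $\Sigma$, we get
\begin{equation*}
 \PP_u(S(n)=z)\leq\frac Cn\,e^{-c|n-t|/\sqrt n},\qquad n\geq1.
\end{equation*}
If $n\notin[t/2,2t]$, then $|n-t|/\sqrt n\geq(\sqrt n+\sqrt t)/4$, so these terms contribute $O(e^{-c\sqrt t})$ to $\Gamma_u(z)$. If $n\in[t/2,2t]$, write $n=t+s\sqrt t$. Then
\begin{equation}\label{eq:dom}
 t\,\PP_u(S(n)=z)\leq Ce^{-c|s|}.
\end{equation}
Summing over $n$ gives $\Gamma_u(z)\leq C(1+|z|)^{-1/2}$.

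Finally, take $u=y/|y|$ and $z=w$, so that $z=t\mu+O(1)$. By \eqref{eq:LLT}, the left side of \eqref{eq:dom} equals $d\,\varphi_{\phi(v)}(s\mu^v)+o(1)$, uniformly for bounded $s$. Thus $\sqrt t\,\Gamma_u(w)$ is, up to $o(1)$, a dominated Riemann sum of mesh $1/\sqrt t$, and
\begin{equation*}
 \sqrt t\;\Gamma_u(w)\longrightarrow d\int_\R\varphi_{\phi(v)}(s\mu^v)\,\mathrm ds=\frac{d}{|\mu^v|\sqrt{2\pi\sigma_v^2}}.
\end{equation*}
Here we used that the integral of $\varphi_{\phi(v)}$ along the line $\R v$ is the density at $0$ of its marginal in the direction $v^\perp$. Since $t\sim|y|/|\mu^v|$, the lemma follows.\qed

\end{document}
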